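# Local limit theorems for several noncommuting variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a local limit theorem for sums of randomly rotated tuples of $N\times N$ Hermitian matrices, with no assumption on their spectra. Apart from an exponentially small piece, the law of the sum has a density whose Fisher information relative to the GUE is at most $CN^2\Lambda$, where $\Lambda$ is a truncated Lyapunov ratio. This gives a sharp threshold for convergence in total variation. It also gives the central limit theorem for microstates free entropy in any number of variables of finite variance: the entropy of the normalized sums tends to the semicircular value if one of them is Connes embeddable, and is always $-\infty$ otherwise. Both cases occur. A single unbounded coordinate, even a Gaussian one, can make every sum remember the algebra generated by the other coordinates.

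## 1. Introduction

Let $X=(X_1,\dots,X_d)$ be a tuple of selfadjoint, possibly unbounded, variables in a tracial probability space, with mean zero and identity covariance. Take free copies $X^{(1)},X^{(2)},\dots$ and put $S_n=(X^{(1)}+\dots+X^{(n)})/\sqrt n$. The tuples $S_n$ converge in law to a free semicircular family. Our question is how much more is true when only the variance is assumed finite.

For $d=1$ the answer is known. Bercovici and Voiculescu [BV] found that for bounded $X$ the densities of $S_n$ eventually exist and converge uniformly. Wang [W] removed the boundedness assumption and deduced that the free entropy $\chi(S_n)$ always tends to its semicircular value. Barron's classical theorem [Ba], by contrast, needs the entropy to be finite at some stage. Rates were found in [CG], and other limit laws were treated in [BWZ, BHWZ]. All of this rests on complex analysis in one variable.

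For $d\ge2$, entropy is monotone along the sequence (see [ST] and its appendix by Jekel). For bounded tuples of finite free Fisher information, the non-microstates entropy $\chi^*$ converges [FN, CFM]. This gives no lower bound for Voiculescu's microstates entropy $\chi$, because $\chi\le\chi^*$ [BCG] and the inequality can be strict [O, J]. Bounding $\chi$ from below means producing a large volume of matrices. That is a classical local limit problem in dimension $dN^2$, in which the summands have singular laws and their number does not grow with $N$. The dimension-free entropic theorems of [CFP, Mai] assume a Poincaré inequality and finite entropy or Fisher information, so they do not cover it.

We solve this problem in Section 3. For a sum of independently rotated tuples $A^{(m)}$ of arbitrary traceless Hermitian matrices, normalized to have the covariance of the GUE, put
$$\Lambda=\sum_m\operatorname{tr}\min\{\mathsf s_m,\mathsf s_m^2\},\qquad \mathsf s_m=\sum_j (A^{(m)}_j)^2 .$$
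Theorem 3.4 bounds the relative Fisher information by $CN^2\Lambda$, for small $\Lambda$ and after removal of a mass at most $e^{-N}$. It also bounds the total variation distance to the GUE by $CN\sqrt\Lambda$. Thus $n\gg N^2$ identically distributed bounded summands suffice, and this order cannot be improved. For rank one summands the condition becomes $n\gg N^3$, the threshold known for Wishart matrices [JL, BDER, BG].

In Section 4 we let $N\to\infty$. The free entropy of a sum of free Connes embeddable tuples is within $C\Lambda$ of its maximum. In the identically distributed case this gives an exact criterion: $\chi(S_n)$ converges to the semicircular value if and only if some $S_n$ is embeddable.

Section 5 shows that the criterion is not vacuous, so Wang's unconditional theorem is false in several variables. Adjoin to any bounded tuple $Y$ a classically independent unbounded variable. Then every $W^*(S_n)$ is non-embeddable if $W^*(Y)$ is, and contains a corner of $W^*(Y)$ if the latter is a property (T) factor.

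Several ideas are borrowed. Integration by parts with an inverse covariance matrix is Malliavin's method; see [BC] for its use in the classical central limit theorem. The spectral gap we need is related to quantum expanders [H, Pi], and its proof uses a dyadic decomposition in the spirit of [BL]. The passage from Fisher information to entropy follows [W]. Section 5 combines the subordination equation of [W] with arguments of Connes [C] and Popa [Po].

## 2. Preliminaries

The letters $C,c$ denote positive constants depending only on $d$. For a selfadjoint tuple $X$ and for $x\geq 0$ we write
$$\mathsf s(X)=X_1^2+\dots+X_d^2,\qquad \lambda(x)=\min\{x,x^2\}.$$

### 2.1. Randomly rotated matrices

Let $\operatorname{tr}=N^{-1}\operatorname{Tr}$. We give $M_N$ the inner product $\langle a,b\rangle=N\operatorname{Tr}(a^*b)$, with norm $|a|$, and extend it to tuples by summation. The operator norm is $\|\cdot\|$. Through Section 3, $\|\cdot\|_p$ is the unnormalized Schatten norm of a matrix or linear map.

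Let $\mathcal H$ be the space of traceless Hermitian matrices, and let $\gamma_N$ be the standard Gaussian measure on $\mathcal H^d$. This is the law of $d$ independent GUE matrices with their traces removed. If $U$ is a Haar unitary and $v\in\mathcal H^d$, Schur's lemma gives
$$\mathbb E\,UvU^*=0,\qquad \mathbb E\,(UvU^*)\otimes(UvU^*)=\frac{(\langle v_j,v_k\rangle)_{j,k}}{N^2-1}\otimes I_{\mathcal H}.\tag{2.1}$$

Let $P$ be a projection and $(e_\alpha)$ an orthonormal basis of the Hermitian part of $PM_NP$. Then $N\sum e_\alpha\otimes e_\alpha$ is the flip on the range of $P\otimes P$. Hence, for $x\in M_N$ and $b\in PM_NP$,
$$\sum_\alpha e_\alpha xe_\alpha=\operatorname{tr}(Px)P,\qquad \sum_\alpha be_\alpha\otimes e_\alpha=\sum_\alpha e_\alpha\otimes e_\alpha b.\tag{2.2}$$
In particular $\sum e_\alpha^2\le1$, so for arbitrary matrices $z_\alpha$,
$$\Big|\sum e_\alpha z_\alpha\Big|^2\le\sum|z_\alpha|^2,\qquad \Big|\sum z_\alpha e_\alpha\Big|^2\le\sum|z_\alpha|^2.\tag{2.3}$$

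Haar measure on $U(N)^n$ satisfies a logarithmic Sobolev inequality with constant $O(1/N)$ for the metric $(\sum_m\|U_m-U'_m\|_2^2)^{1/2}$ [MM]. Thus an $L$-Lipschitz function $f$ satisfies
$$\mathbb P(|f-\mathbb Ef|>t)\le2\exp(-cNt^2/L^2).\tag{2.4}$$

Suppose a probability measure $\nu$ on $\mathcal H^d$ with finite second moment satisfies $\int\nabla f\,d\nu=\int f\xi\,d\nu$ for all $f\in C_c^\infty$, with $\xi\in L^2(\nu)$. Then $\nu$ has a density $p\in W^{1,1}$ with $\nabla p=-\xi p$. Its relative Fisher information is
$$I(\nu|\gamma_N)=\int|\xi(x)-x|^2\,d\nu(x).$$
The inequalities of Gross and Pinsker relate it to the relative entropy $D$:
$$2\|\nu-\gamma_N\|_{TV}^2\le D(\nu|\gamma_N)\le\tfrac12 I(\nu|\gamma_N).\tag{2.5}$$

### 2.2. Free entropy of square-integrable tuples

Let $X$ be a selfadjoint $d$-tuple in $L^2(\mathcal M,\tau)$. As in [BCG], we describe its law through the Cayley transforms $(X_j-i)(X_j+i)^{-1}$. Let $\Omega_N(X;k,\delta)$ be the set of Hermitian $d$-tuples $A$ such that:

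- $|\operatorname{tr}A_j^2-\tau(X_j^2)|<\delta$ for all $j$;
- the $*$-moments of order at most $k$ of the Cayley transforms of $A$ are within $\delta$ of those of $X$.

With volume normalized by the inner product $\operatorname{Tr}(ab)$, put
$$\chi(X)=\inf_{k,\delta}\limsup_{N\to\infty}\Big(N^{-2}\log\operatorname{vol}\Omega_N(X;k,\delta)+\frac d2\log N\Big).$$
Define $\underline\chi$ in the same way with $\liminf$. For bounded $X$, Voiculescu's definition [V2] uses polynomial moments and a norm cutoff. Our results for bounded tuples hold for that definition too, with the same proofs.

Three facts follow directly from the definition.

- If $\tau(\mathsf s(X))=d$, comparison with a ball gives $\chi(X)\le\frac d2\log2\pi e$.
- Cayley transforms are Lipschitz in $L^2$, so $\chi$ and $\underline\chi$ are upper semicontinuous under $L^2$ convergence.
- If $\chi(X)>-\infty$, then $W^*(X)$ is *embeddable*: it has a trace-preserving embedding into an ultraproduct of matrix algebras.

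We call $X$ embeddable if $W^*(X)$ is. Embeddability passes to subalgebras, corners, tensor products and free products [V3], and to limits in law of uniformly bounded tuples. Finitely generated non-embeddable algebras exist [JNVWY].

### 2.3. Analytic subordination

Let $\rho$ be a probability measure on $\mathbb R$ with mean zero and variance one, and let $G_\rho$ be its Cauchy transform. By [Maa, Proposition 2.2], there is a probability measure $\sigma$ with $1/G_\rho(w)=w-G_\sigma(w)$. If $\sigma$ is compactly supported, then $G_\rho$ is analytic near infinity, so $\rho$ is compactly supported.

Let $R_1,\dots,R_n$ be free with law $\rho$, and let $T$ be their sum. There is an analytic map $\omega:\mathbb C^+\to\mathbb C^+$ such that
$$E_{W^*(R_m)}\big[(z-T)^{-1}\big]=(\omega(z)-R_m)^{-1},\qquad \omega(z)+(n-1)G_\sigma(\omega(z))=z.\tag{2.6}$$
The first identity is due to Biane [Bi], and the second is [W, (3.3)].

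Put $u(w)=\int|w-x|^{-2}d\sigma(x)$. The map $w\mapsto w+(n-1)G_\sigma(w)$ has imaginary part $(1-(n-1)u(w))\Im w$. By the Cauchy–Schwarz inequality it is injective on $\{w\in\mathbb C^+:(n-1)u(w)<1\}$. Hence every $w$ in this set equals $\omega(z)$ for $z=w+(n-1)G_\sigma(w)$.

## 3. Convergence of densities

Throughout this section $N\ge2$, the matrices $U_1,\dots,U_n$ are independent Haar unitaries, and $A^{(1)},\dots,A^{(n)}\in\mathcal H^d$ are deterministic, with
$$\sum_m\operatorname{tr}\big(A_j^{(m)}A_k^{(m)}\big)=(1-N^{-2})\delta_{jk}.\tag{3.1}$$
We study the law $\mu$ of
$$F=\sum_mU_mA^{(m)}U_m^*,$$
which has the same covariance as $\gamma_N$. Set
$$\lambda_m=\operatorname{tr}\lambda(\mathsf s(A^{(m)})),\qquad \Lambda=\sum_m\lambda_m.$$
If a matrix $b$ is attached to the $m$th summand, we write $\tilde b=U_mbU_m^*$. The index $m$ is dropped when only one summand is involved.

We will differentiate each summand only along rotations of the subspace on which it is small. Let $\varepsilon\in(0,1)$ be a number to be fixed in Lemma 3.3. With $\mathsf s=\mathsf s(A^{(m)})$, put
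$$P=1_{[0,\varepsilon^2]}(\mathsf s),\qquad Q=1-P,\qquad T_j=A_jP,\qquad \ell_m=\operatorname{tr}(Q\mathsf s),\qquad \ell=\sum_m\ell_m .$$
Since $T_j^*T_j\le P\mathsf s$,
$$\|T_j\|\le\varepsilon,\qquad \operatorname{tr}|T_j|^4\le\operatorname{tr}(P\mathsf s^2)\le\lambda_m,\qquad \varepsilon^2\operatorname{tr}Q\le\ell_m\le\varepsilon^{-2}\lambda_m.\tag{3.2}$$

Choose an orthonormal basis $(e_\alpha)_{\alpha\in I_m}$ of the Hermitian part of $PM_NP$, with the index sets $I_m$ disjoint. Let $\partial_\alpha$ be the derivative along $U_m\mapsto U_me^{ite_\alpha}$, and define
$$F_\alpha=\partial_\alpha F=i[\tilde e_\alpha,\tilde A],\qquad \Gamma_m=\sum_{\alpha\in I_m}F_\alpha\otimes F_\alpha,\qquad M_m=-\sum_{\alpha\in I_m}\partial_\alpha^2F.$$
Let $\Gamma=\sum\Gamma_m$ and $M=\sum M_m$. Thus $\Gamma$ is a random positive operator on $\mathcal H^d$, and $M$ is a random element of $\mathcal H^d$.

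We have $\Gamma_m=L_mL_m^*$, where $L_m$ acts on the Hermitian part of $\tilde PM_N\tilde P$ and
$$L_mb=\big(i(b\tilde T_j^*-\tilde T_jb)\big)_j,\qquad L_m^*h=i(Z-Z^*),\qquad Z=\sum_j\tilde T_j^*h_j\tilde P.\tag{3.3}$$
Left or right multiplication by a matrix $b$, as an operator on $M_N$, has fourth Schatten norm $(N^2\operatorname{tr}|b|^4)^{1/4}$. Therefore
$$\|L_m\|\le C,\qquad \|\Gamma_m\|_2^2=\|L_m\|_4^4\le CN^2\lambda_m,\qquad |L_m^*h|\le2\sum_j|\tilde T_j^*h_j|.\tag{3.4}$$
Finally, (2.2) gives
$$M_{m,j}=\sum_{\alpha\in I_m}[\tilde e_\alpha,[\tilde e_\alpha,\tilde A_j]]=\operatorname{tr}(P)(\tilde T_j+\tilde T_j^*)-2\operatorname{tr}(T_j)\tilde P.\tag{3.5}$$

We begin with the averages of these objects.

**Lemma 3.1.** *We have*
$$(2-8\ell)I\le\mathbb E\Gamma\le2I,\qquad \|\mathbb E\Gamma_m\|\le C\lambda_m^{1/2},$$
$$\mathbb E|M-2F|^2\le CN^2\ell,\qquad \sum_m\mathbb E\,M_m\otimes M_m\le CI.$$

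*Proof.* By (2.1), $\mathbb E\Gamma_m=B_m\otimes I_{\mathcal H}$ for a $d\times d$ matrix $B_m$. Let $v\in\mathbb R^d$ be a unit vector and $Y=\sum v_jA_j$, so that $Y^2\le\mathsf s$. By (2.2),
$$v\cdot B_mv=\frac{2}{1-N^{-2}}\Big(\operatorname{tr}P\,\operatorname{tr}(PY^2)-(\operatorname{tr}PY)^2\Big).$$
This is at most $C\operatorname{tr}(P\mathsf s)\le C\lambda_m^{1/2}$. Since $\operatorname{tr}Y=0$, the difference between $\operatorname{tr}Y^2$ and the expression in parentheses is
$$\operatorname{tr}(QY^2)+\operatorname{tr}Q\,\operatorname{tr}(PY^2)+(\operatorname{tr}QY)^2\in[0,3\ell_m].$$
Summing over $m$ and using (3.1) gives the bounds on $\mathbb E\Gamma$.

Next, (3.5) shows that $2\tilde A_j-M_{m,j}$ is the rotation of
$$QA_j+A_jQ+\operatorname{tr}(Q)(T_j+T_j^*)-2\operatorname{tr}(QA_j)P.$$
By (3.2), its squared norm is at most $CN^2\ell_m$. These differences are independent and centered, which proves the third assertion. The last one follows from (2.1) and $\sum_m|M_m|^2\le CN^2$. ∎

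The operator $\Gamma$ acts on a space of dimension about $dN^2$, and general matrix concentration inequalities would lose a logarithm of this dimension. The next lemma avoids the loss.

**Lemma 3.2.** *Let $\delta\in(0,1)$ and $\beta\ge1$. If $\varepsilon$ is small enough in terms of $d,\delta,\beta$, then each of the following holds with probability at least $1-e^{-\beta N}$, for all $N$ and $n$.*

(i) *If $H_m$ are Hermitian, $\|H_m\|\le\varepsilon^2$ and $\sum\operatorname{tr}|H_m|\le d$, then $\|\sum(\tilde H_m-\operatorname{tr}H_m)\|\le\delta$.*

(ii) *If $\|a_m\|,\|b_m\|\le\varepsilon$ and both $\sum\operatorname{tr}|a_m|^2$ and $\sum\operatorname{tr}|b_m|^2$ are at most $d$, then the map $\mathcal Th=\sum\tilde a_mh\tilde b_m$ satisfies $\|\mathcal T-\mathbb E\mathcal T\|\le\delta$ on $(M_N,\|\cdot\|_2)$.*

*Proof.* (i) Fix a unit vector $x\in\mathbb C^N$, and let $g$ be a complex Gaussian vector with covariance $I/N$. The length of $g$ is independent of its direction and has mean square one. For $|\theta|\|H\|\le N/2$, Jensen's inequality therefore gives
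$$\mathbb Ee^{\theta x^*\tilde Hx}\le\mathbb Ee^{\theta g^*Hg}=\det(1-\theta H/N)^{-1}\le e^{\theta\operatorname{tr}H+\theta^2\operatorname{tr}(H^2)/N}.$$
Take $\theta=\pm N/(2\varepsilon)$, and note that $\sum\operatorname{tr}H_m^2\le d\varepsilon^2$. A $1/4$-net of the sphere with at most $9^{2N}$ points bounds the probability of failure by
$$2\exp\big[N\big(2\log9+d/4-\delta/(4\varepsilon)\big)\big].$$

(ii) Let $\mathcal G$ be the event that the four matrices
$$\sum\tilde a_m^*\tilde a_m,\qquad \sum\tilde a_m\tilde a_m^*,\qquad \sum\tilde b_m^*\tilde b_m,\qquad \sum\tilde b_m\tilde b_m^*$$
have norm at most $d+1$. By (i), we may assume $\mathbb P(\mathcal G^c)\le e^{-(\beta+2)N}$. Put $\mathcal T^\circ=\mathcal T-\mathbb E\mathcal T$. On $\mathcal G$, the operator Cauchy–Schwarz inequality, duality and interpolation show that $\mathcal T^\circ$ has norm at most $B=2d+1$ on each of the Schatten classes $S_\infty$, $S_1$ and $S_2$.

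For $1\le k\le N$, let $\mathcal K_k$ be the set of matrices of rank at most $k$ and norm at most $k^{-1/2}$. Fix $h,h'\in\mathcal K_k$, and put $f(U)=\Re\operatorname{Tr}(h^*\mathcal Th')$. On $\mathcal G$,
$$\sum_m\|h'\tilde b_mh^*\|_2^2\le\frac{d+1}k,\qquad \sum_m\|h^*\tilde a_mh'\|_2^2\le\frac{d+1}k .$$
Replacing $U_m$ by $U_m'$ changes $\tilde a_m$ and $\tilde b_m$ by at most $2\varepsilon\|U_m-U_m'\|_2$. Hence the restriction of $f$ to $\mathcal G$ is $C\varepsilon k^{-1/2}$-Lipschitz. Extend this restriction to a function $\hat f$ on $U(N)^n$ with the same Lipschitz constant.

The function $f$ is a sum of independent terms $f_m$ with
$$|f_m|\le\varepsilon^2,\qquad \mathbb E|f_m|\le(\operatorname{tr}|a_m|^2\operatorname{tr}|b_m|^2)^{1/2}.$$
Thus $\operatorname{Var}f\le d\varepsilon^2$. Since $\hat f$ is concentrated by (2.4) and agrees with $f$ on $\mathcal G$, we get $|\mathbb Ef-\mathbb E\hat f|\le C\varepsilon$. For fixed $t\in(0,1)$ and small $\varepsilon$, it follows that
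$$\mathbb P\big(\mathcal G\cap\{|f-\mathbb Ef|>t\}\big)\le2\exp(-cNkt^2/\varepsilon^2).$$

Every element of $\mathcal K_k$ is a product $xy^*$ of $N\times k$ matrices with $\|x\|\le1$ and $\|y\|_2\le1$. So $\mathcal K_k$ has a $t$-net for $\|\cdot\|_2$ with at most $(12/t)^{4Nk}$ points. Take a union bound over pairs of net points and over $k$. For small $\varepsilon$, with probability at least $1-e^{-\beta N}$, the event $\mathcal G$ holds and
$$|\operatorname{Tr}(h^*\mathcal T^\circ h')|\le t':=(1+2B)t\qquad\text{for all $k$ and all }h,h'\in\mathcal K_k.\tag{3.6}$$

Now let $\|h\|_2\le1$, with singular values $s_1\ge s_2\ge\cdots$. Grouping the indices in $[2^r,2^{r+1})$ gives
$$h=\sum_rc_rg_r,\qquad g_r\in\mathcal K_{2^r},\qquad c_r=2^{r/2}s_{2^r},\qquad \sum_r c_r^2\le2.$$
Decompose $h'$ in the same way. Then
$$|\operatorname{Tr}(g_r^*\mathcal T^\circ g'_{r'})|\le\min\big\{t'2^{|r-r'|/2},\ B2^{-|r-r'|/2}\big\}.$$
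The first bound is (3.6) at the larger of the two ranks. The second comes from pairing $S_1$ with $S_\infty$. The sum of these minima over $r-r'$ is at most $C\sqrt{Bt'}$, so Schur's test gives $\|\mathcal T^\circ\|\le C\sqrt{Bt'}$. Choose $t$ small first, and then $\varepsilon$. ∎

**Lemma 3.3.** *There is a choice of $\varepsilon$, depending only on $d$, for which*
$$\mathbb P\big(\|\Gamma-\mathbb E\Gamma\|>1/4\big)\le\min\{e^{-N},CN^2\Lambda\}.$$

*Proof.* By independence and (3.4), $\mathbb E\|\Gamma-\mathbb E\Gamma\|_2^2\le CN^2\Lambda$. This gives the second bound. For the first, (3.3) and $\tilde P\tilde T_j^*=\tilde T_j^*$ give
$$\langle h,\Gamma_mh\rangle=2N\,\Re\sum_{j,k}\operatorname{Tr}\Big(h_j\tilde T_j\tilde T_k^*h_k-h_j\tilde T_j\tilde T_k^*h_k\tilde Q-h_j\tilde T_k^*h_k\tilde T_j^*\Big).$$
Sum over $m$ and treat the three terms separately.

- For the first, apply Lemma 3.2(i) to the real and imaginary parts of $T_jT_k^*$.
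- For the second, apply Lemma 3.2(ii) with $(a,b)=(T_jT_k^*/\varepsilon,\ \varepsilon Q)$.
- For the third, apply it with $(a,b)=(T_k^*,T_j^*)$.

The hypotheses follow from (3.2) and $\sum_m\operatorname{tr}\mathsf s(A^{(m)})\le d$. There are $4d^2$ events in all, so it suffices to take $\delta$ small and $\beta$ large in terms of $d$. ∎

From now on $\varepsilon$ is fixed, so $\ell\le C\Lambda$. We can now prove the local limit theorem.

**Theorem 3.4.** *There are constants $c,C$, depending only on $d$, such that the following hold under* (3.1).

(i) *If $\Lambda\le c$, then $\mu=(1-\eta)\nu+\eta\nu'$ for probability measures $\nu,\nu'$, where $\eta\le\min\{e^{-N},CN^2\Lambda\}$, the measure $\nu$ has a density, and*
$$2D(\nu|\gamma_N)\le I(\nu|\gamma_N)\le CN^2\Lambda.$$

(ii) *For every value of $\Lambda$,*
$$\|\mu-\gamma_N\|_{TV}\le CN\sqrt\Lambda .$$

*Proof.* Part (ii) is trivial for $\Lambda>c$. Otherwise it follows from (i) and (2.5). So we prove (i), with $c$ chosen so that $8\ell\le1/2$.

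Put $\Delta=\|\Gamma-\mathbb E\Gamma\|$. Let $\varphi$ equal $1$ on $[0,1/4]$, vanish on $[1/2,\infty)$, and be linear in between. Set $w=\varphi(\Delta)^2$ and $\eta=1-\mathbb Ew$. Let $\nu$ be the law of $F$ under the probability measure $w\,d\mathbb P/(1-\eta)$. Lemma 3.3 gives the bound on $\eta$.

By Lemma 3.1, on the support of $w$ we have $I\le\Gamma\le\frac52I$. Write $K=\Gamma^{-1}$ there. For $f\in C_c^\infty(\mathcal H^d)$,
$$\nabla f(F)=\sum_\alpha KF_\alpha\,\partial_\alpha\big(f(F)\big).$$
The functions $wKF_\alpha$, extended by zero, are Lipschitz on $U(N)^n$. Integrating by parts against Haar measure gives $\mathbb E[w\nabla f(F)]=\mathbb E[wf(F)\Xi]$, where
$$\Xi=KM+K\sum_\alpha(\partial_\alpha\Gamma)KF_\alpha-K\sum_\alpha F_\alpha\frac{\partial_\alpha w}{w}.$$
The score of $\nu$ is then the conditional expectation of $\Xi$ given $F$. By Section 2.1, it is enough to prove
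$$\mathbb E\big[w|\Xi-F|^2\big]\le CN^2\Lambda.\tag{3.7}$$

For $\alpha,\beta\in I_m$, put $F_{\alpha\beta}=\partial_\alpha F_\beta=i[\tilde e_\alpha,F_\beta]$. Mixed derivatives in different summands vanish, so
$$\partial_\alpha\Gamma=\sum_{\beta\in I_m}(F_{\alpha\beta}\otimes F_\beta+F_\beta\otimes F_{\alpha\beta}).$$
Below, $\sum_{\alpha,\beta}$ runs over pairs lying in a common $I_m$. We obtain
$$\Xi-F=\tfrac12(M-2F)+\tfrac12K(2-\Gamma)M+K(\mathcal E_1+\mathcal E_2-\mathcal E_3),$$
where
$$\mathcal E_1=\sum_{\alpha,\beta}F_{\alpha\beta}\langle F_\beta,KF_\alpha\rangle,\qquad \mathcal E_2=\sum_{\alpha,\beta}F_\beta\langle F_{\alpha\beta},KF_\alpha\rangle,\qquad \mathcal E_3=\sum_\alpha F_\alpha\frac{\partial_\alpha w}{w}.$$
Lemma 3.1 controls the first term. Since $\|K\|\le1$, four estimates remain.

*The term $(2-\Gamma)M$.* By Lemma 3.1, $\mathbb E|(2-\mathbb E\Gamma)M|^2\le CN^2\ell^2$. Put $\Gamma_m^\circ=\Gamma_m-\mathbb E\Gamma_m$. Among the vectors $\Gamma_m^\circ M_{m'}$ with $m\ne m'$, those belonging to different unordered pairs $\{m,m'\}$ are orthogonal in $L^2$. Lemma 3.1 and (3.4) therefore give
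$$\mathbb E\Big|\sum_{m\ne m'}\Gamma_m^\circ M_{m'}\Big|^2\le2\sum_{m\ne m'}\mathbb E|\Gamma_m^\circ M_{m'}|^2\le C\sum_m\mathbb E\|\Gamma_m^\circ\|_2^2\le CN^2\Lambda.$$
Each $\Gamma_m^\circ M_m$ is the rotation by $U_m$ of a fixed element of $\mathcal H^d$, so these vectors are independent and centered. By (3.4), (3.5) and Hölder's inequality,
$$|\Gamma_mM_m|\le C\sum_j|\tilde T_j^*M_{m,j}|\le CN\lambda_m^{1/2}.$$
Lemma 3.1 gives the same bound for $(\mathbb E\Gamma_m)M_m$. Hence $\mathbb E|(2-\Gamma)M|^2\le CN^2\Lambda$.

*The term $\mathcal E_1$.* Let $(b_r)$ be an orthonormal basis of all Hermitian matrices. Each family $(\tilde e_\alpha)_{\alpha\in I_m}$ extends to such a basis, and a sum of the values of a quadratic form over a basis does not depend on the basis. Thus, for $h\in\mathcal H^d$,
$$\sum_{\alpha,\beta}\langle F_{\alpha\beta},h\rangle^2\le\sum_r\big\langle i[b_r,h],\Gamma\,i[b_r,h]\big\rangle\le2\|\Gamma\||h|^2.\tag{3.8}$$
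The last step uses $\sum_r|[b_r,h]|^2=2|h|^2$, which is (2.2) with $P=1$. By duality, on the support of $w$,
$$|\mathcal E_1|^2\le2\|\Gamma\|\sum_m\|L_m^*KL_m\|_2^2\le C\sum_m\|L_m\|_4^4\le CN^2\Lambda.$$

*The term $\mathcal E_2$.* Put $y_m=-\sum_{\alpha\in I_m}i[\tilde e_\alpha,KF_\alpha]$. Then $\mathcal E_2=\sum_mL_mL_m^*y_m$, so
$$|\mathcal E_2|^2\le\|\Gamma\|\sum_m|L_m^*y_m|^2.$$
By (3.4), it suffices to show that $|\tilde T_j^*y_{m,j}|\le CN\lambda_m^{1/2}$.

Let $V:\tilde PM_N\tilde P\to M_N$ be the complex linear map with $V\tilde e_\alpha=(KF_\alpha)_j$. Then $\|V\|_4\le\|L_m\|_4$. With $b=\tilde T_j^*\tilde P$, the second identity in (2.2) gives
$$i\,\tilde T_j^*y_{m,j}=\sum_\alpha\tilde e_\alpha V(\tilde e_\alpha b)-\sum_\alpha\tilde T_j^*V(\tilde e_\alpha)\tilde e_\alpha .$$
By (2.3), the first sum is bounded by the Hilbert–Schmidt norm of $x\mapsto V(xb)$, and the second by that of $x\mapsto\tilde T_j^*V(x)$. Hölder's inequality for Schatten norms bounds both by
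$$\|V\|_4\,(N^2\operatorname{tr}|T_j|^4)^{1/4}\le CN\lambda_m^{1/2}.$$

*The term $\mathcal E_3$.* At a point where $\Delta$ is differentiable, its gradient agrees up to sign with that of $\langle h,\Gamma h\rangle$, for a fixed extremal unit vector $h$. By (3.8) and the Cauchy–Schwarz inequality,
$$\sum_\alpha(\partial_\alpha\Delta)^2=4\sum_\alpha\Big(\sum_\beta\langle F_{\alpha\beta},h\rangle\langle F_\beta,h\rangle\Big)^2\le8\|\Gamma\|^2.$$
Almost everywhere on $\{w>0\}$, therefore,
$$w|\mathcal E_3|^2\le4\|\Gamma\|\sum_\alpha\big(\partial_\alpha\varphi(\Delta)\big)^2\le C\,1_{\{\Delta>1/4\}}.$$
Lemma 3.3 bounds the expectation by $CN^2\Lambda$. This proves (3.7). ∎

**Remark.** Take $d=1$ and $A^{(m)}=A/\sqrt n$. Then (ii) reads
$$\|\mu-\gamma_N\|_{TV}\le CN(\operatorname{tr}A^4/n)^{1/2}.$$
Suppose that $\|A\|$ stays bounded and $\operatorname{tr}A^3$ stays away from zero. Then $n\gg N^2$ is sufficient for convergence, and the order is sharp. Indeed,
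$$\mathbb E\operatorname{Tr}F^3=N\operatorname{tr}A^3/\sqrt n,$$
while the Poincaré inequality on $U(N)^n$ gives
$$\operatorname{Var}\operatorname{Tr}F^3\le C\|A\|^2\,\mathbb E\operatorname{tr}F^4\le C\|A\|^6.$$
Under $\gamma_N$ the same statistic is centered with bounded variance. So the total variation distance tends to one when $n=o(N^2)$.

## 4. Entropic central limit theorem

Theorem 3.4 is uniform in $N$, and relative entropy of order $N^2$ is what microstates free entropy measures. We first treat summands that need not be identically distributed.

**Theorem 4.1.** *Let $X^{(1)},\dots,X^{(n)}$ be free, centered, embeddable $d$-tuples in $L^2$, with $\sum_m\tau(X_j^{(m)}X_k^{(m)})=\delta_{jk}$. Put*
$$S=\sum_mX^{(m)},\qquad \Lambda=\sum_m\tau\big(\lambda(\mathsf s(X^{(m)}))\big).$$
*If $\Lambda\le c$, then*
$$\frac d2\log2\pi e-C\Lambda\le\underline\chi(S)\le\chi(S)\le\frac d2\log2\pi e.$$

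*Proof.* Only the first inequality needs proof. We take $c$ strictly smaller than in Theorem 3.4.

Suppose first that the tuples are bounded. By embeddability there are, for all $N$, uniformly bounded matrix tuples $A_N^{(m)}$ converging in moments to $X^{(m)}$. Subtract their traces and apply a common real $d\times d$ matrix tending to the identity, so that (3.1) holds. The corresponding quantities $\Lambda_N$ tend to $\Lambda$.

Let $\mu_N$ and $\nu_N$ be the measures of Theorem 3.4. Extend $\mu_N,\nu_N,\gamma_N$ to all Hermitian tuples by adding independent scalar matrices $g_j/N$, with $g_j$ standard Gaussian. This leaves $D(\nu_N|\gamma_N)$ unchanged and turns $\gamma_N$ into the law of $d$ independent GUE matrices.

Fix $\Omega_N=\Omega_N(S;k,\delta)$. Asymptotic freeness [V1] gives $\mu_N(\Omega_N)\to1$. Since $\nu_N\le2\mu_N$, we also have $\nu_N(\Omega_N)\to1$. The inequality
$$D(\nu_N|\gamma_N)\ge-\nu_N(\Omega_N)\log\gamma_N(\Omega_N)-\log2$$
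now yields
$$\liminf_{N\to\infty} N^{-2}\log\gamma_N(\Omega_N)\ge-C\Lambda.$$
On $\Omega_N$, the density of $\gamma_N$ is at most $(N/2\pi)^{dN^2/2}e^{-N^2d(1-\delta)/2}$. Therefore
$$\liminf_{N\to\infty}\Big(N^{-2}\log\operatorname{vol}\Omega_N+\frac d2\log N\Big)\ge\frac d2\log2\pi e-\frac{d\delta}2-C\Lambda,$$
which settles the bounded case.

In general, truncate each coordinate of $X^{(m)}$, center it, and correct the total covariance by a matrix tending to the identity. The new tuples lie in $W^*(X^{(m)})$, so they are free and embeddable. They converge to $X^{(m)}$ in $L^2$. The quantity $\Lambda$ is continuous under this convergence, because $\mathsf s$ converges in $L^1$ and $\lambda$ is Lipschitz. Upper semicontinuity of $\underline\chi$ finishes the proof. ∎

For triangular arrays of embeddable tuples, Lindeberg's condition on $\mathsf s^{1/2}$ gives $\Lambda\to0$, and hence convergence of entropy. For identically distributed summands we obtain an exact criterion.

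**Theorem 4.2.** *Let $X$ be a $d$-tuple in $L^2$ with mean zero and identity covariance. The following are equivalent:*

(i) *$\chi(S_n)\to\frac d2\log2\pi e$;*

(ii) *$\chi(S_n)>-\infty$ for some $n$;*

(iii) *$S_n$ is embeddable for some $n$.*

*If $X$ itself is embeddable, then for all large $n$,*
$$0\le\frac d2\log2\pi e-\chi(S_n)\le C\,\tau\big(\min\{\mathsf s(X),\ \mathsf s(X)^2/n\}\big).\tag{4.1}$$

*Proof.* The implications (i)⇒(ii)⇒(iii) are immediate, and (4.1) is a case of Theorem 4.1.

Suppose that $S_k$ is embeddable, and let $l\ge k$. Take a projection $p$ of trace $k/l$ that is free from $S_k$. By Nica and Speicher [NS], the tuple
$$\frac lk\,p\,(X^{(1)}+\dots+X^{(k)})\,p$$
has, in the corner cut by $p$, the law of $X^{(1)}+\dots+X^{(l)}$. Their result concerns bounded tuples, and it extends to ours by $L^2$ approximation. Hence $S_l$ is embeddable for every $l\ge k$.

Write $n\ge k$ as a sum of integers in $[k,2k)$. Then $S_n$ is a sum of free embeddable tuples distributed as $\sqrt{l/n}\,S_l$, with $k\le l<2k$. For this decomposition,
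$$\Lambda\le\frac nk\max_{k\le l<2k}\tau\Big(\lambda\Big(\frac{2k}{n}\,\mathsf s(S_l)\Big)\Big).$$
The right side tends to zero by dominated convergence, and Theorem 4.1 gives (i). ∎

With finite fourth moments, (4.1) is $O(1/n)$. This is the true order already for one variable with nonzero third moment [CG].

## 5. The role of the tails

Condition (iii) of Theorem 4.2 is automatic for $d=1$. We now show that in several variables it can fail, however light the tails are. In this section $\|\cdot\|_2$ is the norm of $L^2(\tau)$.

Let $\rho$ be any probability measure on $\mathbb R$ with mean zero, variance one and unbounded support. Let $\mathcal N$ be a tracial von Neumann algebra generated by a bounded centered tuple $(Y_2,\dots,Y_d)$ with identity covariance. Every finitely generated $\mathcal N\neq\mathbb C$ has such generators, for some $d$. With $R$ of law $\rho$, consider
$$X=(R\otimes1,\ 1\otimes Y_2,\ \dots,\ 1\otimes Y_d),\tag{5.1}$$
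which is affiliated with $L^\infty(\rho)\otimes\mathcal N$.

Fix $n\ge2$, and let $\mathcal M$ be the free product of $n$ copies of this algebra. Write $R_m$ and $x^{(m)}$ for the copies of $R$ and of $x\in\mathcal N$. The algebra $\mathcal P=W^*(S_n)$ is generated by
$$T=\sum_m R_m\qquad\text{and}\qquad y_j=\sum_mY_j^{(m)},\quad 2\le j\le d.$$

The first lemma says that certain functions of $T$, concentrated far out in its spectrum, split into functions of the individual summands.

**Lemma 5.1.** *There are $f_k\in W^*(T)$ and bounded functions $g_k$ such that $\|g_k\|_{L^2(\rho)}=1$, $g_k\to0$ uniformly on compact sets, and*
$$\Big\|f_k-\sum_mg_k(R_m)\Big\|_2\to0.$$

*Proof.* We use the notation of Section 2.3. For $\sigma$-almost every $r$ we have $\liminf_{y\downarrow0}\sigma([r-y,r+y])/y>0$, and hence $u(r+iy)\to\infty$ as $y\downarrow0$. Also $u(r+iy)\to0$ as $y\to\infty$. The measure $\sigma$ has unbounded support. We can therefore choose points $w_k\in\mathbb C^+$ with
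$$|\Re w_k|\to\infty,\qquad u(w_k)=1/|\Re w_k|.$$

Drop the index $k$, and write $u=u(w)$ and $G=G_\rho(w)$. For large $k$ we have $w=\omega(z)$, where $\Im z=(1-(n-1)u)\Im w$. Put
$$h(x)=\frac1{w-x}-G=G\,\frac{x-G_\sigma(w)}{w-x},\qquad f=(z-T)^{-1}-G.$$
Since $\Im(1/G)=(1+u)\Im w$,
$$\|h\|^2_{L^2(\rho)}=-\frac{\Im G}{\Im w}-|G|^2=|G|^2u,\qquad \|f\|_2^2=-\frac{\Im G}{\Im z}-|G|^2=\frac{n|G|^2u}{1-(n-1)u}.$$
By (2.6), the elements $h(R_m)$ are the projections of $f$ onto the mutually orthogonal spaces $L^2(W^*(R_m))\ominus\mathbb C$. Hence
$$\Big\|f-\sum_mh(R_m)\Big\|_2^2=(n-1)u\,\|f\|_2^2.$$
Divide $f$ and $h$ by $|G|\sqrt u$ to obtain $f_k$ and $g_k$. The last assertion follows because $u\to0$. Finally, $|G_\sigma(w)|\le\sqrt u\le1$, so for $|x|\le L$ and large $k$,
$$|g_k(x)|\le\frac{(L+1)|\Re w|^{1/2}}{|\Re w|-L}\longrightarrow0.\qquad∎$$

We now read off $\mathcal N$ in small corners of $\mathcal P$.

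**Lemma 5.2.** *There are nonzero projections $q_k\in\mathcal P$ and $q_k'\in\mathcal M$, and unital $*$-homomorphisms $\pi_k:\mathcal N\to q_k'\mathcal Mq_k'$ with $\tau\circ\pi_k=\tau(q_k')\tau$, such that*
$$\|q_k-q_k'\|_2+\sum_{j=2}^d\|q_ky_jq_k-\pi_k(Y_j)\|_2=o(\|q_k\|_2).$$

*Proof.* Choose $L_k\to\infty$ so slowly that $g_k1_{[-L_k,L_k]}\to0$ in $L^2(\rho)$. Suppress $k$, and put
$$e_m=1_{\{|R_m|>L_k\}},\qquad \theta=\tau(e_m)\to0,\qquad b_m=g_k(R_m)e_m.$$
Free projections of trace $\theta\le1/2$ satisfy $\|e_me_{m'}\|\le2\sqrt\theta$. The polar decomposition of the row $(e_1,\dots,e_n)$ therefore gives partial isometries $v_m$ with
$$v_m^*v_{m'}=\delta_{mm'}e_m,\qquad \|v_m-e_m\|=O(\sqrt\theta).$$

Let $b=\sum v_mb_mv_m^*$. Lemma 5.1 gives $\|f_k-b\|_2\to0$ and $\|f_k\|_2^2\to n$. Since the absolute value is Lipschitz on $L^2$, also $\||f_k|-|b|\|_2\to0$. Connes' inequality [C, Section 1.2] states that, for positive $a,a'\in L^2$,
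$$\int_0^\infty\|1_{(s,\infty)}(a^2)-1_{(s,\infty)}(a'^2)\|_2^2\,ds\le\|a-a'\|_2\|a+a'\|_2.$$
Moreover $\int_0^\infty\|1_{(s,\infty)}(a^2)\|_2^2\,ds=\|a\|_2^2$. Hence we can choose $s=s_k>0$ so that
$$q=1_{(s,\infty)}(|f_k|^2)\ne0\qquad\text{and}\qquad q'=1_{(s,\infty)}(|b|^2)$$
satisfy $\|q-q'\|_2=o(\|q\|_2)$.

We have $q'=\sum v_mp_mv_m^*$, where $p_m=1_{(s,\infty)}(|b_m|^2)\in W^*(R_m)$. These projections have a common trace $t\le\theta$, and $\tau(q')=nt$. Since $p_m$ commutes with the $m$th copy of $\mathcal N$, the formula
$$\pi(x)=\sum_mv_mp_mx^{(m)}v_m^*$$
defines a $*$-homomorphism with the stated trace.

Let $Y=Y_j$. Up to an error $o(\sqrt t)$ in $L^2$,
$$qy_jq=\sum_{l,m,l'}p_lY^{(m)}p_{l'},\qquad \pi(Y)=\sum_mp_mY^{(m)}p_m.$$
It remains to check that $\|p_lY^{(m)}p_{l'}\|_2\le\|Y\|t=o(\sqrt t)$ unless $l=m=l'$. There are three cases.

- If $l\ne l'$ and $m\in\{l,l'\}$, commute $Y^{(m)}$ past $p_m$ and use $\|p_lp_{l'}\|_2=t$.
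- If the three indices are distinct, freeness shows that the squared norm equals $t^2\tau(Y^2)$.
- If $l=l'\ne m$, freeness and $\tau(Y)=0$ give the same value. ∎

**Theorem 5.3.** *Let $X$ be as in* (5.1). *For every $n$:*

(i) *$S_n$ is embeddable if and only if $\mathcal N$ is;*

(ii) *if $\mathcal N$ is a $\mathrm{II}_1$ factor with property* (T), *then a corner of $\mathcal N$ embeds in a corner of $W^*(S_n)$. In particular, $W^*(S_n)$ is not a free group factor.*

*Proof.* The case $n=1$ is clear, so let $n\geq2$. The tuples $(q_ky_jq_k)_j$ are uniformly bounded. By Lemma 5.2, for every noncommutative polynomial $\Phi$, evaluated in $q_k\mathcal Pq_k$,
$$\|\Phi(q_kyq_k)-\pi_k(\Phi(Y))\|_2=o(\|q_k\|_2).\tag{5.2}$$
Thus the laws of these tuples in the corners $q_k\mathcal Pq_k$ converge to the law of $Y$. If $\mathcal P$ is embeddable, so is $\mathcal N$. Conversely, if $\mathcal N$ is embeddable, so are $\mathcal M$ and its subalgebra $\mathcal P$. This proves (i).

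For (ii), (5.2) and the density of polynomials give
$$\|\pi_k(x)-E_{\mathcal P}\pi_k(x)\|_2=o(\|q_k\|_2),\qquad x\in\mathcal N.$$
Let $\langle\mathcal M,e_{\mathcal P}\rangle$ be the basic construction with its canonical trace. Regard $q_k'L^2\langle\mathcal M,e_{\mathcal P}\rangle q_k'$ as an $\mathcal N$-bimodule through $\pi_k$. The vector $\xi_k=q_k'e_{\mathcal P}q_k'$ has norm $\|E_{\mathcal P}q_k'\|_2=(1+o(1))\|q_k\|_2$, and
$$\|\pi_k(x)\xi_k-\xi_k\pi_k(x)\|\le2\|\pi_k(x)-E_{\mathcal P}\pi_k(x)\|_2=o(\|\xi_k\|).$$
By property (T) [CJ], this bimodule has a nonzero central vector $\xi$ for large $k$.

A spectral projection of $\xi^*\xi$ is then a nonzero projection of finite trace in $q_k'\langle\mathcal M,e_{\mathcal P}\rangle q_k'$ that commutes with $\pi_k(\mathcal N)$. By Popa's intertwining theorem [Po, Theorem 2.1], the existence of such a projection implies that a corner of $\mathcal N$ embeds in a corner of $\mathcal P$. Corners of $\mathcal N$ have property (T), and no $\mathrm{II}_1$ factor with property (T) embeds in a corner of a free group factor [CJ]. ∎

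Take $\rho$ Gaussian and $\mathcal N$ non-embeddable. Then all coordinates of $X$ are bounded except for one Gaussian, and yet $\chi(S_n)=-\infty$ for every $n$.

Take instead $\mathcal N=L(\mathrm{SL}_3(\mathbb Z))$. Then $\chi(S_n)$ tends to its maximum at rate $O(1/n)$, but no $S_n$ generates a free group factor. So the conclusion that free transport [GS] gives for small analytic perturbations of the semicircular potential does not extend to free sums of unbounded tuples.

We close with the limits of these results. Theorem 5.3 makes no claim about bounded tuples. Theorem 3.4 controls the density in $L^1$, entropy and Fisher information, but not pointwise, and we have not tracked the dependence of its constants on $d$.
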